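\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\cP}{\mathcal P}
\newcommand{\bal}{\mathcal B}

\title{Packing unbalanced cycles exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Pivotto, extending theorems of Lov\'asz and Slilaty, described the biased graphs that have neither two disjoint unbalanced cycles nor a vertex meeting all unbalanced cycles. We consider the same duality for any number of cycles, and determine all the minimal ways in which it can fail. We prove that the maximum number of vertex-disjoint unbalanced cycles equals the minimum number of vertices meeting all of them, in every subgraph of a biased graph, if and only if the biased graph contains neither a subdivision of $K_4$ with four unbalanced faces nor an odd ring of unbalanced cycles. This is the counterpart for biased graphs of the theorem of Guenin and Thomas on directed cycles. It applies to odd cycles, to non-null cycles over any group, to cycles through a prescribed set, and to noncontractible cycles on any surface.
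\end{abstract}

\section{Introduction}

In this paper ``disjoint'' always means vertex-disjoint. Following Zaslavsky~\cite{Z1}, a \emph{biased graph} $\Omega=(G,\bal)$ consists of a graph $G$ and a set $\bal$ of its cycles, called \emph{balanced}, such that no theta subgraph has exactly two of its three cycles in $\bal$. The other cycles are \emph{unbalanced}. Many familiar families are the unbalanced cycles of a biased graph. Examples are all the cycles of a graph, its odd cycles, the cycles that meet a given set of vertices, the cycles of non-identity value in a graph whose oriented edges are labelled by a group, and the noncontractible cycles of a graph on a surface.

A \emph{packing} is a set of pairwise disjoint unbalanced cycles, and a \emph{transversal} is a set of vertices that meets every unbalanced cycle. Let $\nu(\Omega)$ be the largest size of a packing and $\tau(\Omega)$ the smallest size of a transversal. Clearly $\nu\le\tau$. We say that $\Omega$ \emph{packs} if $\nu(\Omega')=\tau(\Omega')$ for every subgraph $\Omega'$ of $\Omega$.

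The first case of inequality is $\nu=1<\tau$, and these biased graphs are called \emph{tangled}. Their structure was found by Lov\'asz~\cite{L} when all cycles are unbalanced, by Slilaty~\cite{Sl} for signed graphs, and by Chen and Pivotto~\cite{CP} in general. For larger $\nu$, attention has mostly gone to approximate relations in the style of Erd\H{o}s and P\'osa~\cite{EP}; see~\cite{R,HJW,LRS}. Exact relations are known in several neighbouring settings. For edge-disjoint cycles there is the following special case of a theorem of Seymour. An \emph{odd-$K_4$} is a subdivision of $K_4$ in which the four cycles arising from triangles are odd.

\begin{theorem}[Seymour~\cite{Se}]
The odd cycles of a graph, regarded as sets of edges, have the integral max-flow min-cut property if and only if the graph contains no odd-$K_4$.
\end{theorem}

For vertex-disjoint cycles with no condition imposed on them, Ding and Zang~\cite{DZ} characterised the graphs in which equality holds for all vertex weights, and Ding, Xu and Zang~\cite{DXZ} those in which it holds in all induced subgraphs. For digraphs, McCuaig~\cite{M} described those without two disjoint directed cycles, and Guenin and Thomas proved the following theorem. We refer to their paper for the terms used in it.

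\begin{theorem}[Guenin and Thomas~\cite{GT}]
In every subdigraph of a digraph $D$, the maximum number of disjoint directed cycles equals the minimum number of vertices meeting all directed cycles, if and only if $D$ has no minor isomorphic to an odd double circuit or to $F_7$.
\end{theorem}

We solve the corresponding problem for all biased graphs. A \emph{tetrahedron} is a subdivision of $K_4$, and its \emph{faces} are the four cycles arising from the triangles of $K_4$. It is \emph{proper} if all four faces are unbalanced. A \emph{ring} of length $m\ge3$ is the union of a cyclic sequence of unbalanced cycles $C_1,\dots,C_m$ such that consecutive cycles intersect in a path (possibly a single vertex), nonconsecutive cycles are disjoint, and no vertex is in three of them. The ring is \emph{odd} if $m$ is odd.

\begin{theorem}\label{thm:main}
A biased graph packs if and only if it contains neither a proper tetrahedron nor an odd ring as a subgraph.
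\end{theorem}

So, for every $k$, a biased graph has $k$ disjoint unbalanced cycles, or $k-1$ vertices meeting all unbalanced cycles, or one of these two subgraphs. The theorem appears to be new even for odd cycles, where it takes a simpler form.

\begin{corollary}\label{cor:odd}
The following are equivalent for a graph $G$.
\begin{itemize}
\item[(a)] In every subgraph of $G$, the maximum number of disjoint odd cycles equals the minimum number of vertices whose deletion leaves a bipartite graph.
\item[(b)] $G$ contains no odd-$K_4$, and no odd ring of odd cycles in which consecutive cycles share exactly one vertex.
\end{itemize}
\end{corollary}

By a \emph{minor} we mean a biased graph obtained from a subgraph by repeatedly contracting edges that are not loops. Once minors are allowed, the tangled biased graphs account for every failure of equality.

\begin{corollary}\label{cor:minor}
The following are equivalent for a biased graph $\Omega$.
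\begin{itemize}
\item[(a)] Every minor of $\Omega$ satisfies $\nu=\tau$.
\item[(b)] No minor of $\Omega$ is tangled.
\item[(c)] No minor of $\Omega$ is a $K_4$ with four unbalanced triangles, or a doubled triangle with three unbalanced cycles of length two.
\end{itemize}
\end{corollary}

Computing $\nu$ and computing $\tau$ are both NP-hard in general. The theorem gives a class on which they are tractable.

\begin{corollary}\label{cor:alg}
Let $\Omega$ contain no proper tetrahedron and no odd ring. Given its graph and an oracle that decides whether a cycle is balanced, a maximum packing and a minimum transversal can be found in polynomial time.
\end{corollary}

Our proof is self-contained, apart from Menger's theorem and basic facts on biased graphs. In particular it does not use the structure of tangled biased graphs. The case $k=2$ is essentially known from the work of Funk and Slilaty~\cite{FS} on unavoidable minors, and the signed graphs without the minors in Corollary~\ref{cor:minor}(c) were studied by Gerards~\cite{G}. We borrow two classical devices. One is Tutte's method of finding a nonseparating cycle by maximising a component~\cite{Tu}. The other is the comparison of two maximum packings that miss adjacent vertices, familiar from proofs of K\H{o}nig's theorem. We do not treat vertex weights, and we do not estimate $\tau$ in terms of $\nu$ when an obstruction is present.

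Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:obs} shows that the two obstructions do not pack. In Section~\ref{sec:per} we find nonseparating unbalanced cycles in a minimal counterexample. Section~\ref{sec:sep} shows that each such cycle gives rise to separations of order at most three. In Section~\ref{sec:digon} we use these to find a nonseparating unbalanced cycle of length two. Section~\ref{sec:proof} completes the proof by induction and derives the corollaries.

\section{Basic definitions}\label{sec:def}

Graphs are finite, and loops and parallel edges are permitted. Every subgraph of a biased graph is regarded as a biased graph with the inherited balanced cycles. A subgraph is \emph{balanced} if all its cycles are balanced, and \emph{contrabalanced} if none is. A \emph{digon} is an unbalanced cycle of length two. For a subgraph $H$, an \emph{$H$-path} is a path with two distinct ends in $H$ and no other vertex or edge in $H$. For subgraphs $H$ and $X$ we write $H-X$ for $H-V(X)$.

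Let $Q$ be a $C$-path for a cycle $C$, and consider the two cycles of $C\cup Q$ that contain $Q$. If $C$ is unbalanced, then at least one of them is unbalanced. If $C$ is balanced, then they are both balanced or both unbalanced. We refer to either statement as the \emph{theta property}.

If $e$ is not a loop, then each cycle of $G/e$ comes from a unique cycle of $G$, and inherits its bias. This defines the biased graph $\Omega/e$. The next lemma is standard~\cite{Z1}.

\begin{lemma}\label{lem:union}
\begin{itemize}
\item[(a)] If all fundamental cycles with respect to a maximal forest are balanced, then the biased graph is balanced.
\item[(b)] If two balanced subgraphs have a connected or empty intersection, then their union is balanced.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a cycle with at least two edges outside the forest. Deleting these edges from $Z$ leaves at least two components, and a shortest path of the forest between two of them is a $Z$-path. It forms two cycles with $Z$, each with fewer edges outside the forest. Thus (a) follows by induction.

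For (b), extend a spanning tree of the intersection to a maximal forest of each subgraph. Apply (a) to the union of these forests.
\end{proof}

\section{The obstructions}\label{sec:obs}

An \emph{obstruction} is a proper tetrahedron or an odd ring. A subdivision of an obstruction is again an obstruction.

\subsection{Tetrahedra}

The six paths of a tetrahedron that arise from the edges of $K_4$ are its \emph{branches}. We name branches and faces by the vertices of degree three that they contain. A tetrahedron has maximum degree three, so if $\Omega/e$ contains a proper tetrahedron, then so does $\Omega$.

\begin{lemma}\label{lem:tet}
Let $J$ be a tetrahedron in a biased graph. Let $L$ be a subpath of a branch of $J$, with distinct ends $s$ and $t$, and suppose that the two faces not containing $L$ are unbalanced. Let $H$ be a subgraph with $H\cap J=L$. Let $Z$ be a subgraph of $H$ that is joined to $\{s,t\}$ by two disjoint paths of $H$, possibly of length zero. Then $H\cup J$ contains a proper tetrahedron in each of the following cases:
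\begin{itemize}
\item[(a)] $Z$ is an unbalanced cycle, and the third cycle in the union of the two faces not containing $L$ is balanced;
\item[(b)] $Z$ is a contrabalanced theta.
\end{itemize}
\end{lemma}

\begin{proof}
Any $(s,t)$-path of $H$ may replace $L$ in $J$. Call two paths with the same ends \emph{opposed} if they differ only in taking the two ways round one unbalanced cycle. By the theta property, a given face containing $L$ becomes balanced for at most one of two opposed replacements.

In case (a) there are two opposed $(s,t)$-paths in $H$, so we can make one face containing $L$ unbalanced. The two faces containing $L$ form a theta whose third cycle is balanced. Hence the other one is unbalanced too.

In case (b), let the two disjoint paths first meet $Z$ at $p$ and $q$. Let $c$ and $d$ be the vertices of degree three in $Z$. If $p$ and $q$ lie on a common $(c,d)$-path of $Z$, then the three $(p,q)$-paths of $Z$ are pairwise opposed. Otherwise the three paths with vertices in the orders $(p,c,q)$, $(p,d,q)$ and $(p,c,d,q)$ are pairwise opposed. So $H$ has three pairwise opposed $(s,t)$-paths. Each of the two faces containing $L$ rules out at most one of them, and a remaining one gives a proper tetrahedron.
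\end{proof}

\subsection{Rings}

Consider a ring with cycles $C_1,\dots,C_m$, which we call its \emph{members}. The paths $C_i\cap C_{i+1}$ are its \emph{joints}, and they are pairwise disjoint. Each member consists of two joints and two further paths, its \emph{strands}, each with at least one edge.

A cycle in the ring uses an even number of the four strands at any joint. It is therefore of one of two kinds. A \emph{long} cycle uses exactly one strand of every member. Any other cycle uses both strands of some member, and so contains all the ends of two joints. In particular:
\begin{itemize}
\item[$(*)$] if an obstruction contains a cycle of length two, then the obstruction is a ring, this cycle is a member, and its two joints are single vertices.
\end{itemize}

\begin{lemma}\label{lem:nec}
No obstruction packs.
\end{lemma}

\begin{proof}
A proper tetrahedron has no two disjoint cycles, and each of its vertices is missed by a face. So it has $\nu=1<\tau$.

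An odd ring of length $m$ has $\tau\ge(m+1)/2$, because no vertex is in three members. A packing without long cycles has size at most $(m-1)/2$. A long cycle meets every cycle that is not long, and at most two long cycles can be disjoint. Hence $\nu<\tau$, unless $m=3$ and there are two disjoint unbalanced long cycles.

In that case the ring is a subdivision of the prism with triangles $x_1x_2x_3$, $y_1y_2y_3$ and edges $x_iy_i$. Both triangles and all three quadrilaterals are unbalanced. The cycles $x_1x_2y_2y_3y_1$ and $x_1x_2y_2y_3x_3$ form a theta whose third cycle is a quadrilateral, so one of them is unbalanced. Deleting the path $y_1y_2$ in the first case, or $x_2x_3$ in the second, leaves a proper tetrahedron.
\end{proof}

\section{Peripheral cycles}\label{sec:per}

Lemma~\ref{lem:nec} proves one direction of Theorem~\ref{thm:main}. Suppose that the other direction is false. Until its proof is complete, let $\Omega=(G,\bal)$ be a biased graph that contains no obstruction and has $\nu(\Omega)<\tau(\Omega)$, chosen with $|V(G)|+|E(G)|$ minimum. Write $\nu=\nu(\Omega)$ and $\tau=\tau(\Omega)$, and note that $\tau\ge2$. Every proper subgraph $H$ of $G$ satisfies $\nu(H)=\tau(H)$.

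\begin{lemma}\label{lem:basic}
The graph $G$ is connected, has no loop and no cutvertex, and has minimum degree at least three.
\end{lemma}

\begin{proof}
Both parameters are additive over components, so $G$ is connected. Deleting a balanced loop changes neither parameter. An unbalanced loop at $v$ would give $\tau\le1+\tau(G-v)=1+\nu(G-v)\le\nu$.

Suppose that $G$ is the union of proper subgraphs $G_1$ and $G_2$ that share only a vertex $w$. If $\tau(G_1-w)<\tau(G_1)$, then
\[
\tau\le1+\tau(G_1-w)+\tau(G_2-w)\le\nu(G_1)+\nu(G_2-w)\le\nu .
\]
Otherwise $\tau\le\tau(G_1)+\tau(G_2)=\nu(G_1-w)+\nu(G_2)\le\nu$. So there is no cutvertex.

Finally, deleting a vertex of degree at most one, or suppressing a vertex of degree two, changes neither parameter and creates no obstruction.
\end{proof}

An unbalanced cycle $C$ is \emph{peripheral} if $G[V(C)]=C$ and $G-C$ is nonempty and connected. By Lemma~\ref{lem:basic}, every vertex of such a cycle has a neighbour in $G-C$.

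\begin{lemma}\label{lem:per}
If $O$ is a nonempty connected subgraph and $G-O$ is not balanced, then $G-O$ contains a peripheral cycle.
\end{lemma}

\begin{proof}
Choose a maximal connected induced subgraph $K\supseteq O$ such that $H=G-K$ is not balanced. Let $N$ be the set of vertices of $H$ with a neighbour in $K$. Then $N\ne\emptyset$, and by maximality every unbalanced cycle of $H$ contains all of $N$. Fix such a cycle $C$, and obtain $G'$ from $G$ by deleting the vertices and edges of $H$ that are not in $C$.

The vertices of $C-N$ have degree two in $G'$. So $G'$ has a minimum transversal $T$ with $T\cap V(C)\subseteq N$. Since $T$ meets $C$, it meets $N$, and hence $H-T$ is balanced.

No component of $H-T$ contains two components of $C-T$. For otherwise some $C$-path in $H$ joins two components of $C-T$. Each of the two cycles that it forms with $C$ misses a vertex of $N$ and so is balanced, contrary to the theta property.

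Thus each component of $H-T$ has a connected or empty intersection with $G'-T$. Adding these components one at a time, Lemma~\ref{lem:union}(b) shows that $G-T$ is balanced. Hence $\tau(G')=\tau>\nu\ge\nu(G')$, which forces $G'=G$. So $H=C$, and $C$ is peripheral.
\end{proof}

A \emph{satellite} of a peripheral cycle $C$ is an unbalanced cycle $D$ such that $D\cap C$ is a path with at most one edge. This path is the \emph{foot} of $D$. Note that $D-C$ is a nonempty path.

\begin{lemma}\label{lem:pair}
Every peripheral cycle $C$ has two disjoint satellites.
\end{lemma}

\begin{proof}
Let $K=G-C$, and call the edges between $C$ and $K$ \emph{spokes}. Given a spanning tree $T$ of $K$, let $W$ be the union of $T$, $C$ and all the spokes.

\begin{claim}
We may choose $T$ so that, for every $x\in V(C)$, the graph $W-x$ is not balanced.
\end{claim}

\begin{proof}[Proof of claim]
Suppose first that $K$ is balanced, and take any $T$. If $W-x$ were balanced, then so would be $G-x=(W-x)\cup K$, by Lemma~\ref{lem:union}(b). This contradicts $\tau\ge2$.

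Otherwise let $Y$ be a minimum transversal of $K$. Then $1\le|Y|=\nu(K)\le\nu-1$. So $G-Y$ is a proper subgraph, and $\nu(G-Y)=\tau(G-Y)\ge\tau-|Y|\ge2$. Take two disjoint unbalanced cycles of $G-Y$. Both meet $C$, so their union intersects $K$ in a forest. Choose $T$ to contain this forest. Then $W$ contains both cycles.
\end{proof}

For a path $A\subseteq C$ with at most one edge, let $W_A$ consist of $T$, $A$ and the spokes with an end in $A$. Call $A$ \emph{bad} if it is minimal subject to $W_A$ not being balanced. For $x\in V(C)$, the graph $W-x$ is the union of the graphs $W_A$ with $A\subseteq C-x$. Taking these in order along $C-x$, the claim and Lemma~\ref{lem:union}(b) show that some bad path avoids $x$.

A bad vertex is the foot of a satellite contained in $W$. If $A=xy$ is a bad edge, then $W_x$ and $W_y$ are balanced. By Lemma~\ref{lem:union}(b), every cycle formed by $A$, one spoke at each end of $A$ and a path of $T$ is then unbalanced, and so is a satellite.

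Suppose that the bad paths pairwise intersect. Since they have no common vertex, $C$ is a triangle and its three edges are bad. Choosing one spoke at each vertex of $C$ and joining them in $T$ gives a proper tetrahedron, a contradiction.

So there are satellites $D,D'\subseteq W$ with disjoint feet. If they meet, then their intersection is a path of $T$, and $C,D,D'$ form a ring of length three. Hence they are disjoint.
\end{proof}

\section{Small separations}\label{sec:sep}

Throughout this section $C$ is a peripheral cycle, $K=G-C$, and $D,D'$ are disjoint satellites of $C$ with feet $A,A'$. We put $P=D-A$ and $P'=D'-A'$.

\begin{lemma}\label{lem:pocket}
There is a vertex $z$ of $K-P$ such that the component $S$ of $K-z$ containing $P$ is disjoint from $D'$ and has no neighbour in $C-A$.
\end{lemma}

\begin{proof}
Let $X=V(C\cup D')-V(A)$. Since $K$ is connected, it contains a path $R_0$ from $P$ to $P'$ with no internal vertex in either. If some vertex outside $P$ meets every path of $G-A$ from $P$ to $X$, then it lies on $R_0$ and we may take it as $z$.

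Suppose there is no such vertex. By Menger's theorem, $G-A$ has two paths $Q$ and $R$ from $P$ to $X$ that have no internal vertex in $V(P)\cup X$ and are disjoint outside $P$. We may assume that $R$ ends at a vertex $r$ of $P'$. Indeed, follow $R_0$ from $P'$ until it first meets $P\cup Q\cup R$, and use this part of $R_0$ to replace all or part of one of the two paths. Let $q\ne r$ be the end of $Q$ in $X$. Joining $Q$ and $R$ by a subpath $P_0$ of $P$, we obtain a $(C\cup D')$-path $M$ from $q$ to $r$ with $M\cap D=P_0$.

\medskip
\noindent\textbf{Case 1:} $q\notin V(D')$.
Extend $M$ from $q$ along the path $C-A$ until it reaches $A'$. The result is a $D'$-path, and it forms an unbalanced cycle $B$ with one of the two paths of $D'$ between its ends. Now $B\cap C$ is a path disjoint from $A$, and $B\cap D=P_0$. So $B,C,D$ form a ring of length three, a contradiction.

\medskip
\noindent\textbf{Case 2:} $q\in V(D')$.
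Consider the two cycles of $D'\cup M$ that contain $M$. If one of them meets $A'$ and is unbalanced, then it forms a ring of length three with $C$ and $D$, as before. At least one of the two is unbalanced. It follows that $q\in V(P')$, that the cycle $B_1$ containing $A'$ is balanced, and that the other cycle $B_2$ is unbalanced.

Contract $A'$ to a vertex $b$. Let $a$ be an end of $P_0$, and let $F$ be a path of $D$ from $a$ to $A$ with no internal vertex in $P_0\cup A$. Let $L$ be an $(a,b)$-path in $H=F\cup(C/A')$. Then $(D'/A')\cup M\cup L$ is a tetrahedron on $a,b,q,r$. Its faces not containing $L$ are $B_2$ and $D'/A'$, and the third cycle in their union is $B_1/A'$, which is balanced. Lemma~\ref{lem:tet}(a), with $Z=C/A'$, gives a proper tetrahedron in $\Omega/A'$ and hence in $\Omega$, a contradiction.
\end{proof}

Fix $z$ and $S$ as in Lemma~\ref{lem:pocket}. We call $S$ the \emph{pocket} of $D$ and $z$ its \emph{exit}. The set of neighbours of $S$ is $V(A)\cup\{z\}$. The graph $K-S$ is connected, and every vertex of $C-A$ has a neighbour in it. So $G-S-A$ is connected. As $D\subseteq G[V(S)\cup V(A)]$, Lemma~\ref{lem:per} gives:
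\begin{itemize}
\item[$(\dagger)$] $G[V(S)\cup V(A)]$ contains a peripheral cycle.
\end{itemize}
Let $I$ be the subgraph formed by $A$ and all edges with an end in $S$.

The next two lemmas show that, when $C-A$ has at least two vertices, there is a contrabalanced theta outside the pocket and none inside it.

\begin{lemma}\label{lem:theta}
Suppose that $C-A$ has at least two vertices. Then $G-S-A$ contains an unbalanced cycle $B$ such that $B\cap C$ is a path with at least one edge. If $A'$ is an edge, we may take $B=D'$. Moreover, let $c,d$ be the ends of $B\cap C$, in either order. Then:
\begin{itemize}
\item[(a)] there is a $(B\cup C)$-path $F$, from a vertex $a$ of $B-C$ to a vertex $b$ of $A$, such that the face $abd$ of the tetrahedron $B\cup C\cup F$ is unbalanced;
\item[(b)] the theta $B\cup C$ is contrabalanced.
\end{itemize}
\end{lemma}

\begin{proof}
If $A'$ is an edge, let $B=D'$. Otherwise choose a vertex $q$ of $C-A-A'$. Join $q$ to $P'$ through $K-S$, and join $q$ to $A'$ along $C-A$. This gives a $D'$-path, and we let $B$ be an unbalanced cycle that it forms with $D'$.

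Take a shortest path of $K$ from $P$ to $B-C$, with ends $r\in V(P)$ and $a$. Extend it from $a$ along $B$ to $d$, avoiding $c$, and then along $C$, still avoiding $c$, until it reaches $A$. This is a $D$-path, so it forms an unbalanced cycle with one of the two paths of $D$ between its ends. Follow that cycle from $a$ through $r$ to the first vertex $b$ of $A$, and let $F$ be the path traversed. The cycle is then the face $abd$. This proves (a).

The faces $acd=B$ and $bcd=C$ are unbalanced as well. If the third cycle of $B\cup C$ were balanced, then $abc$ would have the same bias as $abd$, and the tetrahedron would be proper. This proves (b).
\end{proof}

\begin{lemma}\label{lem:inside}
If $C-A$ has at least two vertices, then $I/A$ contains no contrabalanced theta.
\end{lemma}

\begin{proof}
We work in $\Omega/A$, where $A$ has become a single vertex $b$. Suppose that $Z$ is a contrabalanced theta in $I/A$. The vertex $b$ does not separate $Z$ from $\{b,z\}$ in $I/A$, because $I-A$ is connected. Any other vertex that did so would be a cutvertex of $G$. Hence $I/A$ has two disjoint paths from $\{b,z\}$ to $Z$.

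Let $B$ be as in Lemma~\ref{lem:theta}. Take a shortest path of $K-S$ from $B-C$ to $z$, possibly of length zero, and extend it by a $(z,b)$-path $L$ of $I/A$. Together with $B$ and $C/A$ this forms a tetrahedron that meets $I/A$ exactly in $L$. Its faces not containing $L$ are $B$ and $C/A$. Lemma~\ref{lem:tet}(b) gives a proper tetrahedron in $\Omega/A$, and hence in $\Omega$, a contradiction.
\end{proof}

\section{Finding a peripheral digon}\label{sec:digon}

\begin{lemma}\label{lem:digon}
Some peripheral cycle has length two.
\end{lemma}

\begin{proof}
We first find a foot that is a single vertex.

\begin{claim}
Some peripheral cycle has two disjoint satellites, one of whose feet is a single vertex.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not. Since $\tau\ge2$, Lemma~\ref{lem:per} applies with $O$ a single vertex, so there is a peripheral cycle $C$. Take disjoint satellites $D,D'$ of $C$, and use the notation of Section~\ref{sec:sep}. Both feet are edges, so $C-A$ has at least two vertices. By $(\dagger)$ there is a peripheral cycle $C_1\subseteq G[V(S)\cup V(A)]$. It has disjoint satellites $E$ and $E'$, and again both feet are edges.

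Suppose that one of them, say $E$, is disjoint from $A$. Since $E$ meets $S$, it lies in $I$. By Lemma~\ref{lem:theta}(b), applied to $C_1$ with $B=E$, the theta $C_1\cup E$ is contrabalanced. If both ends of $A$ are on this theta, then they are on $C_1-E$. In that case $A$ is an edge of $C_1$, because $C_1$ is induced. So in every case the theta gives a contrabalanced theta in $I/A$, contrary to Lemma~\ref{lem:inside}.

Hence each of $E$ and $E'$ contains exactly one end of $A$. One of them, say $E$, avoids $z$. Let $x$ be its vertex in $A$. The foot of $E$ has two vertices, so $E$ meets $S$. The path $E-x$ avoids all the neighbours of $S$, and therefore lies in $S$. Thus $E$ is a satellite of $C$ with foot $x$, and it is disjoint from $D'$. This is a contradiction.
\end{proof}

Assume that every peripheral cycle has length at least three. Let $C,D,D'$ be as in the claim, where the foot of $D$ is a vertex $u$. Use the notation of Section~\ref{sec:sep}, and let $B$ be given by Lemma~\ref{lem:theta}. The graphs $I$ and $G-S$ have union $G$, and share only the vertices $u$ and $z$.

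By $(\dagger)$ there is a peripheral cycle $C_1\subseteq I-z$. It has two disjoint satellites. Since $C_1$ has at least three vertices, one of their feet misses at least two vertices of $C_1$. Apply Lemma~\ref{lem:theta} to $C_1$ and this foot. We obtain a cycle $B_1$ such that $B_1\cup C_1$ is a contrabalanced theta.

By Lemma~\ref{lem:inside}, this theta is not contained in $I$. So $B_1$ has an edge outside $I$, and it also shares an edge with $C_1\subseteq I$. Therefore $B_1$ contains $u$ and $z$, and it meets $G-S$ in a $(u,z)$-path $L$.

Let $c,d$ be the ends of $B_1\cap C_1$, and let $F$, with ends $a$ and $b$, be as in Lemma~\ref{lem:theta}(a). The path $F-a$ is disjoint from $B_1$, so it avoids $u$ and $z$. It meets $C_1$, so it lies in $S$. Hence $a$ is not an internal vertex of $L$, and $L$ is contained in the branch $ac$ or the branch $ad$ of the tetrahedron $J=B_1\cup C_1\cup F$. In the proof of Lemma~\ref{lem:theta} the vertex $a$ was chosen independently of the order of $c$ and $d$. We may therefore choose that order, and then $F$, so that $L$ lies in the branch $ac$.

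The two faces of $J$ not containing $L$ are then $abd$ and $bcd=C_1$, and both are unbalanced. Moreover $J\cap(G-S)=L$. The graph $G-S$ contains the contrabalanced theta $B\cup C$. This theta contains $u$ and is joined to $z$ by a path of $K-S$. Lemma~\ref{lem:tet}(b) now gives a proper tetrahedron, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:two}
Let $C$ be a digon of $\Omega$ with vertices $u$ and $v$. There are packings $\cP_u$ and $\cP_v$ of size $\nu$ such that $\cP_u$ covers $v$ but not $u$, and $\cP_v$ covers $u$ but not $v$. Moreover $G$ is the union of $C$ and the cycles in $\cP_u\cup\cP_v$. In particular $u$ and $v$ have degree four.
\end{lemma}

\begin{proof}
We have $\nu(G-u)=\tau(G-u)\ge\tau-1\ge\nu$. So there is a packing $\cP_u$ of size $\nu$ that avoids $u$. It covers $v$, since otherwise $C$ could be added to it. Choose $\cP_v$ in the same way.

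Let $U$ be the union of $C$ and the two packings. A transversal of $U$ contains $u$ or $v$, and it needs $\nu$ further vertices to meet $\cP_u$ or $\cP_v$, respectively. So $\tau(U)>\nu\ge\nu(U)$, and $U=G$.
\end{proof}

A \emph{split} of a digon $C$ with vertices $u,v$ is an expression of $G-E(C)$ as a union of connected subgraphs $H_1$ and $H_2$ that share only a vertex $z\notin\{u,v\}$, where $u\in V(H_1)$ and $v\in V(H_2)$. The graphs $H_1$ and $H_2$ are its \emph{sides}. Their \emph{terminals} are $u,z$ and $v,z$, respectively.

\begin{lemma}\label{lem:split}
For every split of a digon:
\begin{itemize}
\item[(a)] in each side, both terminals have degree two;
\item[(b)] each side has a packing that covers both its terminals;
\item[(c)] one of the sides is a digon.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\cP_u$ and $\cP_v$ from Lemma~\ref{lem:two}. Each of their cycles lies in one side. Let $\cP_u^i$ and $\cP_v^i$ consist of the cycles in $H_i$. The vertex $z$ is incident with edges of both sides. So it is covered in $H_1$ by exactly one of the two packings, and in $H_2$ by the other. This proves (a) and leaves two cases.

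A \emph{chain} in a side is a sequence of unbalanced cycles in which consecutive cycles intersect in a path, nonconsecutive cycles are disjoint, one terminal is in the first cycle only, and the other terminal is in the last cycle only. A single cycle through both terminals counts as a chain. If the two sides have chains whose numbers of cycles have the same parity, then these chains form an odd ring with $C$.

\medskip
\noindent\textbf{Case 1:} $z$ is covered by $\cP_u^1$ and $\cP_v^2$.

The set $\cP_v^1\cup\cP_u^2$ is a packing. We get another packing from $\cP_u^1\cup\cP_v^2$ by replacing one cycle through $z$ with $C$. Their sizes sum to $2\nu$, so both have size $\nu$. Hence, for some $n$,
\[
|\cP_u^1|=|\cP_v^1|=n,\qquad |\cP_u^2|=|\cP_v^2|=\nu-n.
\]

Form $\Omega_1$ from the union of $H_1$, $C$ and a $(v,z)$-path of $H_2$ by contracting that path. Thus $\Omega_1$ consists of $H_1$ and a digon on $u,z$, and it is smaller than $\Omega$. A transversal of $\Omega_1$ contains $u$ or $z$. Since $\cP_u^1$ avoids $u$ and $\cP_v^1$ avoids $z$, we have $\tau(\Omega_1)\ge n+1$.

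Suppose that $\Omega_1$ has a packing of size $n+1$. If it lies in $H_1$, add $\cP_u^2$ to it. Otherwise $n$ of its cycles lie in $H_1-\{u,z\}$, and we add $\cP_v^2$ and $C$ to these. Either way we get a packing of size $\nu+1$ in $\Omega$, which is impossible.

So $\nu(\Omega_1)<\tau(\Omega_1)$, and by minimality $\Omega_1$ contains an obstruction. If it used at most one edge of the digon, then a subdivision of it would lie in $\Omega$. So by $(*)$ it is an odd ring with the digon as a member. The other members form a chain in $H_1$ with an even number of cycles. By symmetry $H_2$ has such a chain too, and so $\Omega$ contains an odd ring. Thus Case~1 does not occur.

\medskip
\noindent\textbf{Case 2:} $z$ is covered by $\cP_v^1$ and $\cP_u^2$.

These two packings give (b). Suppose that neither side is a digon. The set $\cP_u^1\cup\cP_v^2\cup\{C\}$ is a packing, and so is $\cP_v^1\cup\cP_u^2$ with one cycle through $z$ removed. Again their sizes sum to $2\nu$. Hence, for some $n$,
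\[
|\cP_u^1|=n,\quad |\cP_v^1|=n+1,\quad |\cP_u^2|=\nu-n,\quad |\cP_v^2|=\nu-n-1.
\]

Take the cycle of $\cP_u^2$ through $v$, together with a shortest path of $H_2$ from $z$ to this cycle. By (a) the path does not end at $v$. Delete the rest of $H_2$, and contract what remains to a digon on $v,z$. The resulting biased graph $\Omega_1$ consists of $H_1$ and digons on $u,v$ and on $v,z$. It is smaller than $\Omega$, because $H_2$ is not a digon.

A transversal of $\Omega_1$ contains $v$, or contains both $u$ and $z$. Using $\cP_v^1$ in the first case and $\cP_u^1$ in the second, we get $\tau(\Omega_1)\ge n+2$.

Suppose that $\Omega_1$ has a packing of size $n+2$. A cycle through $v$ contains $u$ or $z$. So there are $n+2$ disjoint unbalanced cycles in $H_1$, or $n+1$ in $H_1-u$, or $n+1$ in $H_1-z$. Add to them $\cP_v^2$, or $\cP_v^2\cup\{C\}$, or $\cP_u^2$, respectively. This gives a packing of size $\nu+1$ in $\Omega$, which is impossible.

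So $\Omega_1$ contains an obstruction. No subdivision of it lies in $\Omega$, so it contains one of the two digons. By $(*)$ it is an odd ring in which $v$ has degree four, and so both digons are members. The other members form a chain in $H_1$ with an odd number of cycles. By symmetry $H_2$ has such a chain too, and so $\Omega$ contains an odd ring. This contradiction proves (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
It remains to show that the counterexample $\Omega$ cannot exist. By Lemma~\ref{lem:digon} there is a peripheral digon $C$, say with vertices $u$ and $v$. By Lemma~\ref{lem:pair} it has two disjoint satellites, whose feet must be $u$ and $v$. Let $S$ and $z$ be the pocket and exit of the satellite at $u$. Since $u$ has degree four, both edges at $u$ outside $C$ have an end in $S$. So $C$ has a split at $z$, in which $H_1$ is formed by the edges with an end in $S$.

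From now on we use only the existence of this split. By Lemma~\ref{lem:split}(c) and symmetry, we may assume that $H_2$ is a digon on $v,z$. By Lemma~\ref{lem:split}(b), $H_1$ has unbalanced cycles $D_u$ through $u$ and $D_z$ through $z$ that are equal or disjoint. If they are equal, then $C,H_2,D_u$ form a ring of length three. So they are disjoint. By Lemma~\ref{lem:split}(a), no $(D_u\cup D_z)$-path in $H_1$ ends at $u$ or $z$.

Suppose that $H_1$ has two disjoint paths between $D_u$ and $D_z$, with no internal vertex on either cycle. These paths, together with one path of $D_u$ and one of $D_z$, form a cycle $W$ through both $u$ and $z$. The cycle $W$ is balanced, since otherwise $C,H_2,W$ form a ring of length three. So the other two cycles of the theta $W\cup D_z$ are both unbalanced. Adding a $(u,z)$-path $L$ of $C\cup H_2$ to this theta gives a tetrahedron. Lemma~\ref{lem:tet}(a), with $H=C\cup H_2$ and $Z=C$, gives a proper tetrahedron, a contradiction.

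By Menger's theorem, some vertex $w$ meets every path of $H_1$ between $D_u$ and $D_z$. A shortest such path avoids $u$ and $z$, so $w\notin\{u,z\}$. Write $H_1=H'\cup H''$, where $H'$ and $H''$ are connected, share only $w$, and contain $u$ and $z$, respectively. Then $H'$ and $H''\cup H_2$ are the sides of a split of $C$. The second side is not a digon, so $H'$ is a digon on $u,w$.

The digon $H'$ has a split at $z$, with sides $C\cup H_2$ and $H''$. The side $C\cup H_2$ has terminals $u$ and $z$. Its only cycles are $C$ and $H_2$, and they meet at $v$. So it has no packing that covers both terminals, contrary to Lemma~\ref{lem:split}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Declare the even cycles to be balanced. By Theorem~\ref{thm:main}, it suffices to show that a ring of odd cycles $C_1,\dots,C_m$ contains an odd-$K_4$ if the joint $C_1\cap C_2$ has an edge. The third cycle of $C_1\cup C_2$ is even, and hence balanced. Contract every other joint in the biased graph. Now apply Lemma~\ref{lem:tet}(a), with $H=C_3\cup\dots\cup C_m$ and $Z=C_3$, to a tetrahedron formed by $C_1\cup C_2$ and a path of $H$.
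\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Clearly (a) implies (b). The biased graphs in (c) are tangled, so (b) implies (c).

If (a) fails, then by Theorem~\ref{thm:main} some minor of $\Omega$ is an obstruction. A proper tetrahedron contracts to a $K_4$ with four unbalanced triangles. In a ring, contract each joint to a vertex and each strand to an edge. In all but three of the resulting digons, delete one edge and contract the other. This leaves a doubled triangle as in (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Consider the linear program that minimises $\sum_v x_v$ subject to $x\ge0$ and $\sum_{v\in V(C)}x_v\ge1$ for every unbalanced cycle $C$. Its value lies between $\nu$ and $\tau$. By Theorem~\ref{thm:main} it equals both, for every subgraph of $\Omega$.

To separate over the constraints, give each edge $uv$ the length $(x_u+x_v)/2$ and use Thomassen's fundamental cycle method~\cite{Th}. Let $C$ be a shortest unbalanced cycle, and take a shortest-path tree rooted at a vertex of $C$. By Lemma~\ref{lem:union}(a), some edge of $C$ has an unbalanced fundamental cycle, and this cycle is no longer than $C$. So it suffices to test the fundamental cycles of one such tree for each root. The ellipsoid method therefore computes $\tau$ for any subgraph in polynomial time.

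To obtain a minimum transversal, repeatedly delete a vertex whose deletion lowers $\tau$. To obtain a maximum packing, start again from $\Omega$ and delete edges for as long as this can be done without lowering $\tau$. The remaining subgraph has a packing of size $\tau$, and by minimality it has no edge outside this packing.
\end{proof}

\end{document}
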